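\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Time reversal and Brownian invariance for KPZ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the KPZ equation on the line preserves Brownian motion with any drift, up to a height shift. Time reversal and It\^o's formula reduce the statement to one identity for Brownian motion, which follows from a Cameron--Martin shift.
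\end{abstract}
\maketitle

\section{Background}

Let $\xi$ be a space-time white noise on $\R_+\times\R$. The Kardar--Parisi--Zhang (KPZ) equation for a height $h$ is
\begin{equation}\label{KPZ}
\partial_t h=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi,
\end{equation}
and the slope $u=\partial_xh$ obeys the stochastic Burgers equation
\begin{equation}\label{SBE}
\partial_t u=\tfrac12\partial_x^2u+\tfrac12\partial_xu^2+\partial_x\xi .
\end{equation}
We take both in the Cole--Hopf sense: $h=\log Z$, where $Z$ is the It\^o solution of the stochastic heat equation
\begin{equation}\label{SHE}
\partial_tZ=\tfrac12\partial_x^2Z+Z\xi .
\end{equation}

Spatial white noise is invariant for \eqref{SBE}. Formally, the linear part of the equation preserves it, and the nonlinear part contributes only the integral of an exact derivative, $u\,\partial_xu^2=\frac23\partial_xu^3$. Since $u$ is a distribution, this is not a proof. We recall the rigorous arguments before describing ours.

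\subsection{Discrete models}
The first proof, by Bertini and Giacomin \cite{BG}, passes the Bernoulli measures of the weakly asymmetric exclusion process to the limit. One can also start from the lattice equation of \cite{SS}, as in \cite{GP17}, or from a polymer with the Burke property \cite{OY,Sep}; see \cite{AKQ,GRSS} for such limits. In each case invariance is elementary for the model, and the work lies in proving convergence to \eqref{SHE}.

\subsection{Smoothed equation and generator}
Funaki and Quastel \cite{FQ} smooth the noise and the nonlinearity together, so that a Gaussian measure is exactly preserved. The Cole--Hopf transform of their equation is no longer linear, and identifying its limit is delicate. The construction of the generator of \eqref{SBE} in \cite{GP20} also takes invariance from an approximating system.

\subsection{Integration by parts}
The closest work is that of Gu and Quastel \cite{GQ}, whose proof needs no exactly stationary approximation. They verify Stein's equation for $u_t$ by Gaussian integration by parts, in a smoothed noise and in the initial data. The main step is to show that a singular stochastic integral along two polymer paths vanishes as the smoothing is removed. This uses the exchangeability of the paths after they meet, negative moments of $Z$, and estimates on a four-particle Gibbs measure. The method was adapted to an interval in \cite{BL}.

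\subsection{Time reversal method}
Equation \eqref{SHE} is linear, and its propagator is symmetric in law. We can therefore let the noise act on the test function while the initial Brownian motion $W$ stays fixed. We show that the single functional $g\mapsto\E\log\int g e^{W}$ has constant drift along \eqref{SHE}, and that this alone forces invariance. The drift is computed by shifting $W$, and the exact derivative of the formal argument reappears as the change of variables from a density to its distribution function. The dynamics is never approximated, so there is no convergence theorem to prove. Polymer paths, Malliavin calculus and negative moments of $Z$ are not used either.

Several ingredients have precedents. Our shift is an integrated form of the integration by parts in the initial data in \cite{GQ}. Time reversal and the logarithm of a pairing with an independent stationary profile are used for the periodic equation in \cite{DGK,GK}, where invariance is an input. The computation also has a counterpart in the replica method \cite{Kar,Par}; see Remark~\ref{r.replica}.

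\subsection*{Organization of the paper}
Section~\ref{s.main} states the theorem and two identities, and deduces the theorem from the first. Section~\ref{s.ito} derives the first identity from the second, which is proved in Section~\ref{s.cm}.

\section{Main results}\label{s.main}

Write $\la f,g\ra=\int_\R fg$. The norm of $L^2(\R)$ is $\|\cdot\|$, and that of $L^p(\Omega)$ is $\|\cdot\|_p$. Let $Z(t,x;y)$ be the solution of \eqref{SHE} started from $\delta_y$. We use three standard facts about it.

\begin{itemize}
\item[(S1)] \emph{Positivity and continuity} \cite{Mue,MF}, \cite[Section 2]{AJRS}. Almost surely, $Z(t,x;y)$ is continuous and strictly positive for $t>0$, and $\int Z(t,x;y)f(y)dy$ is finite and continuous in $x$ for every continuous $f$ of at most exponential growth.

\item[(S2)] \emph{Time reversal} \cite[Section 2]{AJRS}. For fixed $t>0$, the fields $(Z(t,x;y))_{x,y}$ and $(Z(t,y;x))_{x,y}$ have the same law. (Replace $\xi(s,\cdot)$ by $\xi(t-s,\cdot)$ in the chaos expansion.)

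\item[(S3)] \emph{Moments and weak form} \cite{Wal,CD}. For $\varphi\in C_c^\infty(\R)$, the solution of \eqref{SHE} with $Y_0=\varphi$ is $Y_s(y)=\int Z(s,y;x)\varphi(x)dx$. For all $t,k>0$ and $p\ge1$,
\begin{equation}\label{e.mom}
\sup_{s\le t}\|Y_s(y)\|_p\le C_{t,k,p,\varphi}\,e^{-k|y|},
\end{equation}
because $\|Z(s,y;x)\|_p$ is at most a constant times the heat kernel for $s\le t$. If $\psi$ is smooth and $\psi,\psi',\psi''$ grow at most exponentially, then
\[
\la Y_s,\psi\ra-\tfrac12\int_0^s\la Y_r,\psi''\ra dr
\]
is a continuous martingale with quadratic variation $\int_0^s\|\psi Y_r\|^2dr$.
\end{itemize}

Fix $\theta\in\R$ and let $W(x)=B(x)+\theta x$, where $B$ is a standard two-sided Brownian motion with $B(0)=0$, independent of $\xi$. The symbol $\E$ averages over both $W$ and $\xi$. Set
\[
Z_0=e^W,\qquad Z_t(x)=\int_\R Z(t,x;y)e^{W(y)}dy,\qquad u_t=\partial_x\log Z_t .
\]
Thus $u$ is the Cole--Hopf solution of \eqref{SBE} started from the white noise $u_0=W'$ of mean $\theta$. Another choice of primitive of $u_0$ would multiply $Z_t$ by a constant and leave $u_t$ unchanged.

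\begin{theorem}\label{t.main}
For every $t\ge0$, the process $x\mapsto\log Z_t(x)-\log Z_t(0)$ has the same law as $W$. Equivalently, $u_t$ is a white noise of mean $\theta$.
\end{theorem}

The case $\theta=0$ is \cite[Theorem 2.1]{GQ}. We obtain the theorem from an exact formula for a mean.

\begin{proposition}[Mean free energy]\label{p.mean}
Let $\varphi\in C_c^\infty(\R)$ be nonnegative and not identically zero. For every $t\ge0$, $\log\la\varphi,Z_t\ra$ is integrable and
\begin{equation}\label{e.mean}
\E\log\la\varphi,Z_t\ra=\E\log\la\varphi,Z_0\ra+\gamma t,\qquad \gamma=\tfrac{\theta^2}2-\tfrac1{24}.
\end{equation}
\end{proposition}

Behind \eqref{e.mean} is an identity that involves only Brownian motion.

\begin{proposition}\label{p.bm}
Let $g\in C^2(\R)$ be deterministic, nonnegative and not identically zero, and suppose that $g,g',g''$ are $O(e^{-k|x|})$ for every $k$. Then both ratios below are integrable, and
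\begin{equation}\label{e.bm}
\E\,\frac{\la g'',e^W\ra}{\la g,e^W\ra}-\E\,\frac{\|ge^W\|^2}{\la g,e^W\ra^2}=\theta^2-\frac1{12}=2\gamma .
\end{equation}
\end{proposition}

The left side of \eqref{e.bm} is twice the drift that It\^o's formula assigns to $\E\log\la g,e^W\ra$ when $g$ evolves by \eqref{SHE}. What matters is that it does not depend on $g$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Take $\varphi_0,\dots,\varphi_n$ as in Proposition~\ref{p.mean} and put
\[
R_i(t)=\frac{\la\varphi_i,Z_t\ra}{\sum_j\la\varphi_j,Z_t\ra}\in(0,1].
\]
For $a\in(-1,1)^{n+1}$, apply \eqref{e.mean} to $\sum_i(1+a_i)\varphi_i$ and to $\sum_i\varphi_i$, and subtract. We find that
\[
\E\log\Big(1+\sum_ia_iR_i(t)\Big)=\sum_{k\ge1}\frac{(-1)^{k-1}}k\,\E\Big(\sum_ia_iR_i(t)\Big)^k
\]
does not depend on $t$. The series converges because $|\sum_ia_iR_i|\le\max_i|a_i|<1$. Every mixed moment of the bounded vector $(R_i(t))_i$ is a nonzero multiple of a Taylor coefficient of this function of $a$. Hence the law of that vector does not depend on $t$.

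Now let $\varphi_i$ run through approximate identities at points $x_i$, with $x_0=0$. By (S1), $R_i(t)/R_0(t)\to Z_t(x_i)/Z_t(0)$ almost surely. So the continuous processes $Z_t(\cdot)/Z_t(0)$ and $e^W$ have the same finite-dimensional distributions.
\end{proof}

\begin{remark}\label{r.replica}
Here is a heuristic reading of \eqref{e.mean}, which is not used in the proof. For a positive integer $n$,
\[
\E\prod_{i=1}^ne^{B(x_i)}=e^{\frac n2\sum_i|x_i|}\;e^{-\frac12\sum_{i<j}|x_i-x_j|}.
\]
The last factor is the bound state of $\frac12\Delta+\sum_{i<j}\delta(x_i-x_j)$, with eigenvalue $n(n^2-1)/24$ \cite{Kar}. Parisi \cite{Par} related its $n\to0$ limit to the Brownian profile. The derivative of the eigenvalue at $n=0$ is $-1/24$. Proposition~\ref{p.bm} is, in effect, the eigenvalue equation differentiated at $n=0$, proved with no continuation in $n$.
\end{remark}

\section{Time reversal and It\^o's formula: proof of Proposition~\ref{p.mean}}\label{s.ito}

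Fix $t>0$. Let $Y$ solve \eqref{SHE} with $Y_0=\varphi$, and put $N_s=\la Y_s,e^W\ra$. Then $N_s>0$ by (S1), and $N_0=\la\varphi,Z_0\ra$ has finite moments of all positive and negative orders, since $\varphi$ has compact support. By (S2) and the independence of $W$ and $\xi$,
\[
\la\varphi,Z_t\ra=\iint\varphi(x)Z(t,x;y)e^{W(y)}dxdy\overset{\rm law}=\iint\varphi(x)Z(t,y;x)e^{W(y)}dxdy=N_t .
\]
It therefore suffices to prove that $\log(N_t/N_0)$ is integrable with mean $\gamma t$.

To apply It\^o's formula, we smooth $Y_s$ and keep the argument of the logarithm away from zero. Let $\eps,\delta\in(0,1)$, and let $\eta_\eps$ be a smooth even probability density supported in $[-\eps,\eps]$. Define
\[
g_s=\eta_\eps*Y_s+\delta\varphi,\qquad \psi=\eta_\eps*e^W,\qquad X_s=\la g_s,e^W\ra=\la Y_s,\psi\ra+\delta N_0 .
\]
Since $\|e^{W(y)}\|_p=e^{\theta y+p|y|/2}$, the bound \eqref{e.mom} gives, for every $p\ge1$,
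\begin{equation}\label{e.bounds}
X_s\ge\delta N_0,\qquad \|\psi(y)Y_s(y)\|_p+\|e^{W(y)}g_s(y)\|_p\le C_pe^{-|y|},
\end{equation}
uniformly in $\eps$ and $s\le t$. The same bound holds for $\psi''Y_s$, with a constant depending on $\eps$.

Conditionally on $W$, (S3) applies to $\psi$, and $\la Y_s,\psi''\ra=\la g_s''-\delta\varphi'',e^W\ra$. Apply It\^o's formula to $\log X_s$. By \eqref{e.bounds} all terms are integrable and the stochastic integral has mean zero, so
\[
\E\log\frac{X_t}{X_0}=\frac12\int_0^t\E\left[\frac{\la g_s''-\delta\varphi'',e^W\ra}{X_s}-\frac{\|\psi Y_s\|^2}{X_s^2}\right]ds .
\]
For each $s$, the function $g_s$ is independent of $W$. It almost surely satisfies the hypotheses of Proposition~\ref{p.bm}, because $\int e^{k|y|}Y_s(y)dy<\infty$ for all $k$ by \eqref{e.mom}. Using \eqref{e.bm} conditionally on $\xi$, we obtain
\begin{equation}\label{e.eps}
\E\log\frac{X_t}{X_0}=\gamma t+\frac12\int_0^t\E\left[\frac{\|e^Wg_s\|^2-\|\psi Y_s\|^2}{X_s^2}-\frac{\delta\la\varphi'',e^W\ra}{X_s}\right]ds .
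\end{equation}

First let $\eps\to0$. For fixed $s$ and $y$, continuity gives
\[
\psi(y)Y_s(y)\to e^{W(y)}Y_s(y),\qquad e^{W(y)}g_s(y)\to e^{W(y)}\big(Y_s(y)+\delta\varphi(y)\big)
\]
almost surely, hence in every $L^p(\Omega)$ by \eqref{e.bounds}. By Minkowski's inequality and dominated convergence in $y$, the variables $X_s$, $\|e^Wg_s\|^2$ and $\|\psi Y_s\|^2$ then converge in every $L^p(\Omega)$, with norms bounded uniformly in $s$. As $X_s\ge\delta N_0$, we may pass to the limit in \eqref{e.eps}:
\begin{equation}\label{e.delta}
\E\log\frac{N_t+\delta N_0}{(1+\delta)N_0}=\gamma t+\frac12\int_0^t\E\left[\frac{\delta\la\varphi e^{2W},2Y_s+\delta\varphi\ra}{(N_s+\delta N_0)^2}-\frac{\delta\la\varphi'',e^W\ra}{N_s+\delta N_0}\right]ds .
\end{equation}

Now let $\delta\to0$. With $K=2\sup(\varphi e^W)+|\la\varphi'',e^W\ra|$, the bracket in \eqref{e.delta} is bounded in absolute value by
\[
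\frac{\delta K}{N_s+\delta N_0}\le\frac K{N_0}.
\]
The right side is integrable, and the left side tends to $0$ because $N_s>0$. So the right side of \eqref{e.delta} tends to $\gamma t$. By monotone convergence the left side of \eqref{e.delta} tends to $\E\log(N_t/N_0)$, which is therefore finite and equal to $\gamma t$.\qed

\section{Gaussian change of measure: proof of Proposition~\ref{p.bm}}\label{s.cm}

Write $X=\la g,e^W\ra$, and let $\rho=ge^W/X$, a random probability density. For fixed $x$, the Cameron--Martin formula reads
\[
\E\big[e^{W(x)}F(W)\big]=e^{\theta x+|x|/2}\,\E F(W+c_x),
\]
where $c_x(y)=\E B(x)B(y)=\frac12(|x|+|y|-|x-y|)$. Put
\[
m(y)=g(y)e^{W(y)+|y|/2},\qquad V(x)=\int_\R e^{-|x-y|/2}m(y)dy,\qquad v(x)=\frac{e^{\theta x}}{V(x)} .
\]
The shift by $c_x$ turns $X$ into $e^{|x|/2}V(x)$, and it turns $\rho$ into the probability density $\rho_x(y)=e^{-|x-y|/2}m(y)/V(x)$. Hence, for nonnegative or bounded functionals $G$,
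\begin{equation}\label{e.shift}
\E\Big[\frac{e^{W(x)}}X\,G(\rho)\Big]=\E\big[v(x)\,G(\rho_x)\big].
\end{equation}

The gain is that $v$, unlike $e^W$, is $C^2$. Indeed, $m$ is continuous and integrable, so with $Q(x)=\int_{-\infty}^x\rho_x(y)dy$,
\[
V'(x)=\big(\tfrac12-Q(x)\big)V(x),\qquad V''(x)=\tfrac14V(x)-m(x)=\big(\tfrac14-\rho_x(x)\big)V(x).
\]
Therefore $(\log v)'=Q-\frac12+\theta$ and $(\log v)''(x)=\rho_x(x)-\frac14+(Q(x)-\frac12)^2$, so that
\begin{equation}\label{e.ode}
v''(x)=v(x)\big[\rho_x(x)+\Psi(Q(x))\big],\qquad \Psi(q)=(q-\tfrac12+\theta)^2+(q-\tfrac12)^2-\tfrac14 .
\end{equation}
Since $0\le Q\le1$ and $v(0)=1/X$, we also have
\begin{equation}\label{e.growth}
v(x)+|v'(x)|\le CX^{-1}e^{(|\theta|+1/2)|x|}.
\end{equation}
Moreover $\E X^{-1}\le\la g,1\ra^{-2}\,\E\la g,e^{-W}\ra<\infty$ by the Cauchy--Schwarz inequality.

Let $P(x)=\int_{-\infty}^x\rho$. We use \eqref{e.shift} with $G=1$, integrate by parts twice in $x$, insert \eqref{e.ode}, and undo the shift with \eqref{e.shift}:
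\begin{align*}
\E\,\frac{\la g'',e^W\ra}X&=\E\int_\R g''v\,dx=\E\int_\R gv''\,dx\\
&=\E\int_\R g(x)v(x)\big[\rho_x(x)+\Psi(Q(x))\big]dx\\
&=\E\int_\R\rho(x)\big[\rho(x)+\Psi(P(x))\big]dx .
\end{align*}
By \eqref{e.growth} and the decay of $g,g',g''$, there are no boundary terms, and $g''v$ and $gv\,\Psi(Q)$ are absolutely integrable in $(x,\omega)$. The remaining term $g(x)v(x)\rho_x(x)$ is nonnegative. This justifies each exchange of integrals, and shows that both ratios in \eqref{e.bm} are integrable.

Finally, $P'=\rho$, so for every realization of $W$,
\[
\int_\R\rho(x)\Psi(P(x))dx=\int_0^1\Psi(q)dq=\theta^2+\frac1{12}+\frac1{12}-\frac14=\theta^2-\frac1{12}.
\]
As $\int\rho^2=\|ge^W\|^2/X^2$, this is \eqref{e.bm}.\qed

\end{document}
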